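\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{A short proof of the dimension formulas for the range of the L\'evy multistable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}[1]{\bigskip\noindent\textbf{\textsc{Proof of #1}}\par\nopagebreak\smallskip}
\newcommand{\fin}{\hfill\rule{1ex}{1ex}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Le Gu\'evel's formulas for the Hausdorff dimension of the image of a Borel set $E\subset[0,1]$ under the two multistable L\'evy motions. All the upper bounds follow from one second moment estimate, with no distinction of cases. The lower bound which separates the two motions is obtained by moving a single point of the underlying Poisson process. The argument also weakens the hypotheses of the original theorems.
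\end{abstract}

\section{Introduction}

The range of a process $X$ on a deterministic set $E$ is the random set $X(E)=\{X(t):t\in E\}$. For a real symmetric $\alpha$-stable L\'evy process and a Borel set $E$, its Hausdorff dimension is $\min(1,\alpha\dim E)$; see McKean \cite{McK} and Blumenthal and Getoor \cite{BG}. Later work covers processes with stable components (Pruitt and Taylor \cite{PT}, Hendricks \cite{Hen}), general L\'evy processes (Khoshnevisan and Xiao \cite{KX}) and, when $E$ is an interval, stable-like Markov processes (Yang \cite{Yang}).

In the multistable processes of Falconer and L\'evy V\'ehel \cite{FLV}, the index $\alpha$ varies with time. L\'evy motion has two such extensions: a field-based one, $X$ \cite{FLV,LL}, and one with independent increments, $Z$ \cite{FL}. Le Gu\'evel \cite{LG} computed $\dim X(E)$ and $\dim Z(E)$, and we know of no other proof of his formulas. His upper bounds use fractional moments, a semimartingale decomposition and a comparison with stable subordinators, in several cases according to the values of $\alpha$ and $\dim E$. They also rely on a decomposition $X=Y+Z$, whose proof in \cite{LLL} needs a long uniform convergence argument. His lower bound $\dim X(E)\geq\dim E$ requires a delicate estimate of an oscillatory integral.

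We replace these steps by two observations.
\begin{itemize}
\item On an interval of length $h$, the first $1/h$ terms of the series defining $Z$ make about one jump. Given the Poisson arrival times, the remaining terms are controlled by their variance. This gives all the upper bounds at once, and the same variance estimate gives the decomposition $X=Y+Z$.
\item Given all the other variables, one arrival time is uniform on an interval. Moving it changes $X(t)-X(s)$ at a speed of order $|\alpha(t)-\alpha(s)|$. A change of variables then takes the place of the oscillatory integral.
\end{itemize}
No result of \cite{LG} or \cite{LLL} is used. The outside tools are Frostman's theorem, Doob's inequality and Campbell's formula.

The underlying techniques have earlier sources. We keep from \cite{LG} the classical energy method, the Fourier bound of Lemma \ref{Lem3}(i), and the localisation by partitions. The termwise identity (\ref{decomp}) comes from \cite{LLL}. Covering an image by a random number of small sets goes back to \cite{PT,Hen}. Freezing the Poisson points and averaging over the signs is a standard device, see \cite{MP,FLV2}. Producing a density by moving one point is an elementary case of Davydov's stratification method \cite{DLS,Bre}, and we combine it with energy integrals as in Kaufman's proof of Marstrand's projection theorem \cite{Kau}.

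Section \ref{Sec2} fixes the notations and Section \ref{Sec3} states the theorems. Three lemmas are stated in Section \ref{Sec4}. Section \ref{Sec5} proves first the theorems and then the lemmas.

\section{Notations}\label{Sec2}

We write $|U|$ for the diameter of $U\subset\mathbb R$, $c(U)$ for its convex hull and $\dim U$ for its Hausdorff dimension. Thus $\dim U$ is the infimum of the $\beta>0$ for which $U$ has countable covers $(U_j)$ with $\sum_j|U_j|^\beta$ arbitrarily small. It is at most $1$, and the dimension of a countable union is the supremum of the dimensions. We use Frostman's theorem in the following form \cite[Chapter 8]{Mat}. If $E$ is Borel and $0<\beta<\dim E$, then $E$ carries a probability measure $\mu$ with $\iint|t-s|^{-\beta}\mu(ds)\mu(dt)<\infty$. Conversely, a set carrying such a measure has dimension at least $\beta$.

A partition $A^n=(A_i^n)_{1\le i\le n}$ of $[0,1]$ consists of $n$ intervals, and its mesh is $|A^n|=\max_i|A_i^n|$. Maxima involving $E\cap A_i^n$ are taken over the $i$ for which this set is not empty.

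Let $\alpha:[0,1]\to[\alpha_*,\alpha^*]\subset(0,2)$ be of class $\mathcal C^1$. Take three independent sequences:
\begin{itemize}
\item the arrival times $\Gamma=(\Gamma_i)_{i\ge1}$ of a Poisson process of rate $1$;
\item independent variables $(V_i)_{i\ge1}$, uniform on $[0,1]$;
\item independent symmetric signs $(\gamma_i)_{i\geq1}$.
\end{itemize}
The constant $C_v=(\int_0^\infty x^{-v}\sin x\,dx)^{-1/v}$ is a positive smooth function of $v\in(0,2)$; a closed form is given in \cite[Property 1.2.15]{ST}. Put
$$g(v,y)=C_v\,y^{-1/v},\qquad g_i(t)=g(\alpha(t),\Gamma_i).$$
The two multistable L\'evy motions are
$$X(t)=\sum_{i\ge1}\gamma_i\,g_i(t)\one_{\{V_i\le t\}},\qquad
Z(t)=\sum_{i\ge1}\gamma_i\,g_i(V_i)\one_{\{V_i\le t\}}.$$
We also set
$$Y(t)=\sum_{i\ge1}\gamma_i\int_0^tg_i'(u)\one_{\{V_i\le u\}}\,du,\qquad
R_m(t)=\sum_{i>m}\gamma_i\,g_i(V_i)\one_{\{V_i\le t\}}.$$
Convergence is established in Lemma \ref{Lem1}. Term by term, we have
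\begin{equation}\label{decomp}
X=Y+Z.
\end{equation}

The $(V_i,\Gamma_i)$ are the points of a Poisson process with Lebesgue intensity. So, whenever $\xi=\sum_i\gamma_if(V_i,\Gamma_i)$ converges almost surely, Campbell's formula \cite[Section 3.2]{Kin}, applied to the terms with $\Gamma_i\le T$ and followed by $T\to\infty$, gives
\begin{equation}\label{campbell}
\E\,e^{\mathrm i\theta\xi}=\exp\Big(-\int_0^1\!\!\int_0^\infty\big(1-\cos\theta f(u,y)\big)\,dy\,du\Big).
\end{equation}
The normalisation $C_v$ is the one for which $\int_0^\infty(1-\cos\theta g(v,y))\,dy=|\theta|^v$.

For a nonempty $E\subset[0,1]$, let $\alpha_*(E)=\inf_E\alpha$, $\alpha^*(E)=\sup_E\alpha$ and
$$d_*(E)=\max(1,\alpha_*(E))\dim E,\qquad d^*(E)=\max(1,\alpha^*(E))\dim E.$$
We say that $E$ satisfies (H) if it is a countable union of Borel sets $F$, each having a finite constant $K_F$ such that
$$|t-s|\le K_F\,|\alpha(t)-\alpha(s)|\quad\text{for all }s,t\in F.$$
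This property passes to Borel subsets.

Finally, $\E_\Gamma$ is the conditional expectation given $\Gamma$. The letter $K$ denotes finite constants which may change from line to line. In estimates on $\E_\Gamma$ they may depend on $\Gamma$, but never on the time interval or on the indices $i$ and $m$.

\section{Main theorems}\label{Sec3}

In all four statements, $E$ is a nonempty Borel subset of $[0,1]$.

\begin{theo}\label{Theo1}
Almost surely,
$$\dim Z(E)\ge\min(1,\alpha_*(c(E))\dim E),\qquad \dim X(E)\ge\min(1,\alpha_*(E)\dim E).$$
If $E$ satisfies {\rm(H)}, then almost surely $\dim X(E)\ge\min(1,d_*(E))$.
\end{theo}

\begin{theo}\label{Theo2}
Almost surely, $\dim Z(E)\le\alpha^*(E)\dim E$ and $\dim X(E)\le d^*(E)$.
\end{theo}

\begin{theo}\label{Theo3}
Let $(A^n)$ be partitions of $[0,1]$ with $|A^n|\to0$. Almost surely,
$$\dim Z(E)=\min\Big(1,\limsup_{n\to\infty}\max_i\alpha^*(E\cap A_i^n)\dim(E\cap A_i^n)\Big).$$
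\end{theo}

\begin{theo}\label{Theo4}
Let $(A^n)$ be partitions of $[0,1]$ with $|A^n|\to0$, and let $E$ satisfy {\rm(H)}. Almost surely,
$$\dim X(E)=\min\Big(1,\limsup_{n\to\infty}\max_id^*(E\cap A_i^n)\Big)
=\min\Big(1,\limsup_{n\to\infty}\max_id_*(E\cap A_i^n)\Big).$$
\end{theo}

\noindent{\bf Remark:} These statements contain Theorems 3.1--3.4 of \cite{LG}. There, Theorem 3.1 assumes the inequality in (H) on $E$ itself. Theorem 3.4 assumes it on each $E\cap\mathring{A}_i^n$ for large $n$, and for one such $n$ these sets cover all but finitely many points of $E$. Both assumptions therefore imply (H). The further conditions of \cite{LG}, namely $\inf E>0$ and, in Theorem 3.1, $\alpha^*(c(E))-\alpha_*(c(E))\le\alpha_*^2/2$, are not needed.

\medskip
\noindent{\bf Remark:} That $E$ is Borel is the setting announced in the abstract and introduction of \cite{LG}. Here, as there, it serves only to find a measure of finite energy on $E$, so analytic sets would do as well. Theorem \ref{Theo2} and its proof hold for arbitrary sets.

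\section{Technical lemmas}\label{Sec4}

\begin{lem}\label{Lem1}
Almost surely, the series $Y$ and $Z$, and hence $X$, converge uniformly on $[0,1]$. In particular their sums are c\`adl\`ag. For every closed interval $I\subset[0,1]$ and every $m\ge1$,
$$\E_\Gamma|R_m(I)|^2\le K|I|\sum_{i>m}i^{-2/\alpha^*(I)},\qquad \E_\Gamma|Y(I)|^2\le K|I|^2.$$
\end{lem}

\begin{lem}\label{Lem2}
Let $W$ be a c\`adl\`ag process, $E\subset[0,1]$ a Borel set and $a>0$. Suppose that, for all $s<t$ in $E$, the increment $W(t)-W(s)$ has a density bounded by $K(t-s)^{-1/a}$. Then $\dim W(E)\ge\min(1,a\dim E)$ almost surely.
\end{lem}

\begin{lem}\label{Lem3}
{\rm(i)} Let $a>0$ and $s<t$. If $\alpha\ge a$ on $[s,t]$, then $Z(t)-Z(s)$ has a density bounded by $K(t-s)^{-1/a}$, where $K$ depends only on $a$. The same holds for $X(t)-X(s)$ if $\alpha(t)\ge a$.

{\rm(ii)} Let $u\in(0,1]$. There are countably many events $B_k$ of positive probability, with $\P(\bigcup_kB_k)=1$, and constants $K_k$ with the following property. For all $s,t\in[u,1]$ with $\alpha(s)\ne\alpha(t)$, the law of $X(t)-X(s)$ under $\P(\,\cdot\,|B_k)$ has a density bounded by $K_k/|\alpha(t)-\alpha(s)|$.
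\end{lem}

\section{Proofs}\label{Sec5}

\pf{Theorem \ref{Theo1}}

The first two bounds follow from Lemmas \ref{Lem2} and \ref{Lem3}(i), with $a=\alpha_*(c(E))$ for $Z$ and $a=\alpha_*(E)$ for $X$. It remains to show that (H) implies $\dim X(E)\ge\dim E$. By countable stability we may assume that $E=F\cap[u,1]$, with $F$ as in (H) and $u>0$. By Lemma \ref{Lem3}(ii), Lemma \ref{Lem2} then applies with $a=1$ under each $\P(\,\cdot\,|B_k)$. So the inequality holds almost surely on each $B_k$, hence almost surely. \fin

\pf{Theorem \ref{Theo2}}

Fix $b\in(\alpha^*(E),2)$ and $q\in(0,1]$. Let $I\subset[0,1]$ be a closed interval of length $h>0$ on which $\alpha\le b$. Take $m=\lceil1/h\rceil$, so that $1\le mh\le2$. On $I$, the step function $Z-R_m$ takes at most
$$N_I=1+\#\{i\le m:V_i\in I\}$$
values. Hence $Z(I)$ is covered by $N_I$ sets of diameter at most $D_I=|R_m(I)|$. By (\ref{decomp}), $X(I)$ is covered by $N_I$ sets of diameter at most $\widetilde D_I=D_I+|Y(I)|$.

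The variable $N_I-1$ is binomial with mean at most $2$, so $\E_\Gamma N_I^2\le11$. By Lemma \ref{Lem1},
$$\E_\Gamma D_I^2\le Kh\,m^{1-2/b}\le Kh^{2/b},\qquad
\E_\Gamma\widetilde D_I^2\le K(h^{2/b}+h^2)\le Kh^{2/\max(1,b)}.$$
Since $q\le1$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{cover}
\E_\Gamma[N_ID_I^q]\le K|I|^{q/b},\qquad \E_\Gamma[N_I\widetilde D_I^q]\le K|I|^{q/\max(1,b)}.
\end{equation}

Suppose that $q>b\dim E$. For each $\ell$, cover $E$ by a countable family $\mathcal I_\ell$ of nondegenerate closed subintervals of $[0,1]$, all meeting $E$, with $\sum_{I\in\mathcal I_\ell}|I|^{q/b}\le2^{-\ell}$. For large $\ell$, uniform continuity gives $\alpha\le b$ on all of them. By (\ref{cover}), the sum $\sum_{I\in\mathcal I_\ell}N_ID_I^q$ then has conditional mean at most $K2^{-\ell}$, so it tends to $0$ almost surely. Thus $\dim Z(E)\le q$ almost surely.

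Since $\dim Z(E)\le1$ in any case, this proves $\dim Z(E)\le b\dim E$ almost surely. The second inequality in (\ref{cover}) gives $\dim X(E)\le\max(1,b)\dim E$ in the same way. Let $b$ decrease to $\alpha^*(E)$ along a sequence. \fin

\medskip
\noindent{\bf Remark:} The large jumps do have to be cut out. In any deterministic countable cover of $[0,1]$ by intervals $I_j$, the point $V_1$ is almost surely interior to some $I_j$, so that $\sum_j|Z(I_j)|^q\ge g_1(V_1)^q$. The arXiv version of \cite{LG} treats the case $\dim E=1$, $\alpha^*(E)<1$ by asserting that such sums tend to $0$, which thus fails for $E=[0,1]$. The proof above includes that case.

\pf{Theorems \ref{Theo3} and \ref{Theo4}}

Let $\varepsilon_n=\|\alpha'\|_\infty|A^n|$, and let $F=E\cap A_i^n$ be nonempty. The function $\alpha$ oscillates by at most $\varepsilon_n$ on $c(F)$. So Theorems \ref{Theo1} and \ref{Theo2} show that, almost surely, $\dim Z(F)$ is within $\varepsilon_n$ of $\min(1,\alpha^*(F)\dim F)$. Under (H), they also show that $\dim X(F)$ lies between $\min(1,d_*(F))$ and $\min(1,d^*(F))$, which differ by at most $\varepsilon_n$. Take the maximum over $i$, which turns $\dim Z(F)$ and $\dim X(F)$ into $\dim Z(E)$ and $\dim X(E)$, and let $n\to\infty$. \fin

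\pf{Lemma \ref{Lem1}}

Condition on $\Gamma$. Almost surely $\Gamma_i/i\to1$, so $i/K\le\Gamma_i\le Ki$ for all $i$. Therefore
\begin{equation}\label{size}
g_i(u)\le Ki^{-1/\alpha(u)},\qquad |g_i'(u)|\le K(1+\log i)\,i^{-1/\alpha^*}.
\end{equation}
As $\alpha^*<2$, both $\|g_i\|_\infty$ and $\|g_i'\|_\infty$ are square summable.

Let $Z_{m,n}$ and $Y_{m,n}$ be the sums of the terms $m<i\le n$ of $Z$ and $Y$, and let $I=[s,t]$. Given also the $V_i$, the function $Z_{m,n}-Z_{m,n}(s)$ runs on $I$ through the partial sums of the independent centred variables $\gamma_ig_i(V_i)$ with $V_i\in(s,t]$, taken in increasing order of $V_i$. Doob's $L^2$ inequality, followed by integration over the $V_i$, gives the first bound below. The second follows from the Cauchy--Schwarz inequality on $I$ and the orthogonality of the signs.
\begin{equation}\label{blocks}
\E_\Gamma|Z_{m,n}(I)|^2\le16\sum_{i>m}\int_Ig_i(u)^2du,\qquad
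\E_\Gamma|Y_{m,n}(I)|^2\le|I|\sum_{i>m}\int_Ig_i'(u)^2du.
\end{equation}

The terms of each series are independent and centred, so $\|Z_{m,n}\|_\infty$ and $\|Y_{m,n}\|_\infty$ are submartingales in $n$. Both functions vanish at $0$, so these norms are at most the diameters in (\ref{blocks}) for $I=[0,1]$. By Doob's inequality again,
$$\E_\Gamma\sup_{n>m}\|Z_{m,n}\|_\infty^2+\E_\Gamma\sup_{n>m}\|Y_{m,n}\|_\infty^2\longrightarrow0\qquad(m\to\infty).$$
Both suprema thus tend to $0$ almost surely along a subsequence of $m$, which is the uniform Cauchy criterion. Finally, let $n\to\infty$ in (\ref{blocks}), with $m=0$ for $Y$, and use Fatou's lemma and (\ref{size}). \fin

\pf{Lemma \ref{Lem2}}

Let $0<q<\min(1,a\dim E)$. If $\xi$ has a density bounded by $M$, then
$$\E|\xi|^{-q}\le M^q+M\int_{|x|\le1/M}|x|^{-q}dx=\Big(1+\frac2{1-q}\Big)M^q.$$
Take a probability measure $\mu$ on $E$ with finite energy of order $q/a$. It has no atoms, and
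$$\E\iint|W(t)-W(s)|^{-q}\mu(ds)\mu(dt)\le K\iint|t-s|^{-q/a}\mu(ds)\mu(dt)<\infty.$$
Almost surely, the image of $\mu$ under $W$ has finite energy of order $q$, so $\dim W(E)\ge q$. Let $q$ increase to $\min(1,a\dim E)$ along a sequence. \fin

\pf{Lemma \ref{Lem3}}

(i) Apply (\ref{campbell}) to the increment. For $u\in(s,t]$, the kernel is $f(u,y)=g(v,y)$, with $v=\alpha(u)$ for $Z$ and $v=\alpha(t)$ for $X$. In both cases $v\ge a$, so the inner integral is $|\theta|^v\ge|\theta|^a-1$. For the other values of $u$ it is nonnegative. The characteristic function therefore lies between $0$ and $\exp(1-(t-s)|\theta|^a)$. The integral of this bound is $K(t-s)^{-1/a}$, and Fourier inversion concludes.

(ii) Differentiating $g$ gives
$$-\partial_v\partial_yg(v,y)=y^{-1-1/v}\Big[\frac{d}{dv}\Big(\frac{C_v}{v}\Big)+\frac{C_v}{v^3}\log y\Big].$$
Choose $y_0\ge1$ such that the bracket is at least $1$ for all $y\ge y_0$ and $v\in[\alpha_*,\alpha^*]$. For integers $k>y_0$, put $K_k=(2k)^{1+1/\alpha_*}$. Integrating in $v$, we see that $\psi(y)=g(\alpha(t),y)-g(\alpha(s),y)$ is monotone on $[y_0,2k]$, with
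\begin{equation}\label{speed}
|\psi'(y)|\ge|\alpha(t)-\alpha(s)|/K_k.
\end{equation}
Define
$$B_k=\{V_k\le u,\ \ \Gamma_{k+1}-\Gamma_{k-1}\ge1,\ \ y_0\le\Gamma_{k-1},\ \ \Gamma_{k+1}\le2k\}.$$
These events have positive probability, and almost surely one of them occurs. Indeed, along even $k$ the first two conditions define independent events with a fixed positive probability, while the last two hold for all large $k$.

Now condition on all the variables except $\Gamma_k$. This determines whether $B_k$ occurs, and leaves $\Gamma_k$ uniform on $(\Gamma_{k-1},\Gamma_{k+1})$. On $B_k$, this interval lies in $[y_0,2k]$ and has length at least $1$. Moreover $V_k\le\min(s,t)$ on $B_k$, so
$$X(t)-X(s)=\gamma_k\psi(\Gamma_k)+\text{a function of the conditioning variables}.$$
By (\ref{speed}) and a change of variables, the conditional law of $X(t)-X(s)$ has a density bounded by $K_k/|\alpha(t)-\alpha(s)|$. Averaging over $B_k$ preserves this bound. \fin

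\end{document}
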